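\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,a4wide,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\cons}{\mathsf{cons}}
\newcommand{\tab}{\mathsf{tab}}
\newcommand{\get}{\mathsf{get}}
\newcommand{\inp}{\mathit{in}}
\newcommand{\el}{\mathit{el}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\work}{\mathrm{work}}
\newcommand{\Gather}{\mathsf{Gather}}
\newcommand{\BitGather}{\mathsf{BitGather}}
\newcommand{\Array}{\mathsf{Array}}

\title{On the Unitary Cost of Simulating Mutation\\ by Lazy Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lazy evaluation overwrites a suspended computation with its value, and this limited form of assignment often lets a pure functional program keep pace with an imperative one. Whether it always does has been open since 1997, when Bird, Jones and de Moor showed that laziness defeats Pippenger's lower bound for pure Lisp. We prove that it does not. We give an on-line problem which takes linear time with mutation and $\Theta(n\log n)$ $\beta$-steps under call-by-need, the largest possible gap. If the data are bits rather than opaque atoms, $\Omega(n\log n/\log\log n)$ steps are still needed. Random access does not remove the obstacle: with unit-cost machine words and immutable lazy arrays, simulating a mutable array of $N$ bits costs $\Omega(\log N/\log\log N)$ per operation, amortized. The proofs go through a calculus of linear explicit substitutions, whose subterm property turns a computation into a growing set of small, permanently valid equations.
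\end{abstract}

\section{Introduction}
Any program with assignments can be rewritten as a program without them, by representing the store as a tree and copying a path at each update. The translation makes equational reasoning available, but it slows the program down by a logarithmic factor. Is this a defect of the translation, or is it the price of purity? The question is an old one~\cite{PMN88}, and its answer depends on how pure programs are evaluated.

For \emph{eager} evaluation, an answer was given by Pippenger~\cite{Pip97}. He showed that $n$ steps of impure Lisp can be simulated by $O(n\log n)$ steps of pure Lisp, and that for some problem $\Omega(n\log n)$ steps are necessary. His problem is \emph{on-line}, meaning that each output is due before the next input is available. It is also \emph{symbolic}, meaning that the data are opaque atoms.

\emph{Lazy} evaluation is harder to deal with. A call-by-need evaluator does modify its heap, since it replaces each forced suspension by the result, and many efficient data structures exploit this~\cite{Oka98}. Bird, Jones and de Moor~\cite{BJM97} solved Pippenger's very problem by a lazy program in linear time. This left open whether lazy programs can match \emph{all} imperative ones. The question, in its amortized form, heads the list of open research problems of the Haskell wiki~\cite{Wiki}. The separation between pointers and addresses by Ben-Amram and Galil~\cite{BG92} does not answer it: that gap comes from the lack of random access, and it affects pure and impure programs alike.

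Here we answer the question in the negative. We define an on-line problem, \emph{gathering}, which impure Lisp solves in linear time, and prove that its lazy complexity is $\Theta(n\log n)$. The assumptions are the two made in~\cite{Pip97,BJM97}, and by Pippenger's simulation no larger gap is possible. We then drop the symbolic assumption, and prove a bound of $\Omega(n\log n/\log\log n)$ for gathering bits. Finally, we give the pure language immutable lazy arrays with constant-time access. Gathering bits still costs $\Omega(n\log n/(\log\log n)^2)$, and simulating a mutable array of $N$ bits costs $\Omega(\log N/\log\log N)$ per operation. In particular, the doubly logarithmic bounds for persistent arrays~\cite{Die89} cannot be reached without mutation in the implementation. All our bounds concern total running time. They allow arbitrary primitives on machine words, and an arbitrary on-line choice of the order in which redexes are fired.

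The starting point is an idea of Accattoli and Dal Lago~\cite{ADL12}. To prove that the number of head $\beta$-steps is an invariant cost model, they decompose reduction into linear substitution steps. They observe that these steps only duplicate subterms of the initial term (the \emph{subterm property}), and they bound their number in terms of the number of $\beta$-steps. The method has since been extended to leftmost-outermost reduction~\cite{ADL16} and to call-by-need~\cite{ABM14,ASC14}. We use it to prove lower bounds. By the subterm property, a run with few $\beta$-steps creates few substitutions, each carrying little information and having few neighbours (Section~\ref{s:calculus}). Three more ingredients are needed:
\begin{enumerate}
\item \emph{Certificates}. A substitution is an equation, and in a pure calculus it remains true after it has been rewritten. Each answer follows from a small connected set of such equations, and the same answer is forced in any other run where they hold. This is the subject of Section~\ref{s:certificates}. Certificates for static data structures are studied in~\cite{WY14}. That forcing a suspension preserves old versions is well known~\cite{Oka98,Lor26}, and persistence is used for lower bounds in~\cite{Pat11}.
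\item \emph{Counting close pairs}. A small certificate containing many atoms has two of them close to each other, and a short run cannot bring many pairs of atoms close. The counting is in the style of Chazelle's bound for static range reporting~\cite{Cha90}, and is carried out in Section~\ref{s:atoms}.
\item \emph{Sampling equations}. For bits we use the chronogram method of Fredman and Saks~\cite{FS89} and the cell sampling of Panigrahy, Talwar and Wieder~\cite{PTW10}, combined as by Larsen~\cite{Lar12}. The main obstacle to this combination is that a decoder cannot tell a cell that was never overwritten from one whose new content was not sampled; see~\cite{LWY18,LY23,Ko26} for ways around it on specific problems. In a pure calculus the obstacle disappears, because the old content is still true. The method then applies to problems which are trivial in the cell-probe model, as Section~\ref{s:bits} shows.
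\end{enumerate}
The matching programs are described in Section~\ref{s:upper}.

Throughout, ``pure'' refers to the operations available at run time. A language offering destructive update through a monad or through linear types counts as impure, and so does one that can test the physical equality of closures.

\section{Laziness and Mutation: an Informal Account}\label{s:informal}
In Pippenger's problem, a permutation is given once and must then be applied to many successive tuples of atoms. An imperative program builds two lists of the same cells, one in input order and one in output order. It writes through the first and reads through the second. An eager pure program cannot imitate it, since an old node never points to a new atom. A lazy program can: it replaces each cell by the \emph{stream} of its future contents, permutes the streams once, and advances all of them at each tuple.

This solution depends on the second list being visited at every tuple. Suppose instead that there are $N$ cells and $N^2$ lists of cells, which we call \emph{rows}, each of length $\Theta(\log N)$. Requests either write to a cell or ask for the contents of a row. This is the gathering problem. Nothing changes for the imperative program, since one assignment informs all the rows that contain the cell. The lazy program, however, has no time to keep all rows up to date. When a row is finally read, its streams are far behind, and catching up by binary search takes logarithmic time for each of them. We shall see that no other arrangement does better.

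The proof of this fact follows atoms around the heap, so it says nothing about bits, which can be encoded and recomputed at will. For bits there is a different obstacle. An imperative program that finds $0$ in a cell learns something about the recent past, namely that nobody has changed the content. A pure program that inspects an old part of its heap learns nothing of the kind: what it finds would be equally true after any sequence of later requests. It must therefore consult recent parts of the heap, if only to make sure that they are irrelevant. Moreover, it must do so at many different time scales.

We now introduce a calculus in which these two arguments can be made precise.

\section{Lazy Explicit Substitutions}\label{s:calculus}
Fix a set of constructors $\mathsf c$, including a binary $\cons$ and two nullary ones, the \emph{bits} $\mathsf 0$ and $\mathsf 1$. A \emph{constant} $a$ is either a \emph{word}, that is, an integer in $[0,2^w)$, or one of countably many \emph{atoms}. Values and terms, taken up to $\alpha$-equivalence, are as follows:
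\begin{align*}
v&::=\lambda x.t\mid \mathsf c(x_1,\ldots,x_r)\mid a\mid\langle x_0,\ldots,x_{r-1}\rangle\\
t,u&::=x\mid v\mid x\,y\mid t[x_1/u_1,\ldots,x_r/u_r]\mid
\mathsf{case}\ x\ \{\mathsf c_1(\vec y_1)\to t_1;\ldots;\mathsf c_r(\vec y_r)\to t_r;\ t_0\}\\
&\quad\ \mid\delta(x,y)\mid\tab(x,y)\mid\get(x,y)\mid\varphi(x).
\end{align*}
Explicit substitutions are recursive: the $x_i$ are bound in $t$ and in all the $u_j$. In a case analysis the constructors are distinct, and $t_0$ is the default branch. The symbol $\delta$ ranges over all partial functions from pairs of constants to words and bits; arithmetic and equality of atoms are examples. The last three constructs deal with immutable arrays: $\tab$ tabulates a function lazily, $\get$ selects an entry, and $\varphi$ ranges over all partial functions from sequences of words to sequences of words, such as sorting or inverting a permutation. A term is \emph{array-free} if it contains neither these three constructs nor an array $\langle\cdots\rangle$. The size $|t|$ counts constructs and variable occurrences.

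We keep the active substitutions at top level. A \emph{binding} is an expression $[x/t]$, and an \emph{environment} is a finite set of bindings for distinct variables. A reduction step applies one of the rules in Figure~\ref{f:rules}. It replaces the rewritten binding by the produced ones, provided that the consulted bindings are present, and it changes nothing else. We say that the step \emph{uses} the rewritten binding and the consulted ones.

\begin{figure}[t]
\[
\begin{array}{llll}
&\text{rewritten}&\text{consulted}&\text{produced}\\[3pt]
(\beta)&[x/f\,y]&[f/\lambda z.t]&[x/x'],\ [x'/t\{z/y\}]\\
(\mathtt{ls})&[x/y]&[y/v]&[x/v]\\
(\mathtt{let})&[x/t[y_1/u_1,\ldots,y_r/u_r]]&&[x/x'],\ [x'/t],\ \text{all }[y_i/u_i]\\
(\mathtt{case})&[x/\mathsf{case}\ y\ \{\cdots\}]&[y/v]&[x/x'],\ [x'/t_v]\\
(\delta)&[x/\delta(y,z)]&[y/a],\ [z/b]&[x/\delta(a,b)]\\
(\mathtt{tab})&[x/\tab(y,f)]&[y/r]&[x/\langle z_0,\ldots,z_{r-1}\rangle],\ \text{all }[z_i/f\,y_i],\ [y_i/i]\\
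(\mathtt{get})&[x/\get(y,z)]&[y/\langle\vec y\rangle],\ [z/i]&[x/y_i]\\
(\varphi)&[x/\varphi(y)]&[y/\langle\vec y\rangle],\ \text{all }[y_i/a_i]&[x/\langle\vec z\rangle],\ \text{all }[z_j/b_j]
\end{array}
\]
\caption{Reduction rules. Every variable other than $x$ that receives a binding is fresh. In $(\mathtt{case})$, $t_v$ is $t_i\{\vec y_i/\vec z\}$ if $v=\mathsf c_i(\vec z)$, and $t_0$ otherwise. In $(\mathtt{tab})$ and $(\mathtt{get})$, $r$ and $i$ are words. In $(\varphi)$, $\vec b=\varphi(\vec a)$.}\label{f:rules}
\end{figure}

Fresh variables are taken in order from a fixed list $\mathtt x_0,\mathtt x_1,\ldots$, and the entries of a new array receive consecutive names. The \emph{cost} of a step is $1$ for $(\beta)$, the length of the new array for $(\mathtt{tab})$, the sum of the lengths of the two arrays for $(\varphi)$, and $0$ for the other rules. For array-free programs, this is the unitary cost model.

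Ordinary programs are put in this syntax by naming functions, arguments and scrutinees with explicit substitutions, which adds no $\beta$-step. Call-by-need, in the sense of Launchbury~\cite{Lau93}, is then the following procedure. To evaluate $x$, stop if it is bound to a value; otherwise evaluate the variables that the rule for its binding consults, fire the rule, and repeat. A case analysis with only a default branch forces its argument, so strictness annotations and call-by-value are also expressible.

\subsection{On-line Problems and Solvers}
A \emph{symbol} is a bit or a constant, and a \emph{request} is a non-empty finite sequence of symbols. An on-line problem specifies which finite sequences of requests are legal, and it assigns an \emph{answer} to the last request of each. Legal sequences are called \emph{histories}. The length $|h|$ of a history is its number of symbols. Our problems have a parameter $m$. We always write $N=2^m$, and logarithms are in base $2$.

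\begin{definition}[The Problems]
There are $N$ cells, initially containing $\mathsf 0$. A \emph{table} is a sequence of $M$ \emph{rows}, each a sequence of $k$ cells. A non-empty history consists of a setup request, which fixes a table, followed by \emph{writes} and \emph{reads}. A write replaces the content of a cell. A read names a row, and its answer is the sequence of the current contents of the $k$ cells of that row. Other requests have empty answers.
\begin{itemize}
\item In $\Gather_m$, $M=N^2$ and $k=3m$. The setup is $\mathsf 1^m\mathsf 0$ followed by an arbitrary table, each cell being named by $m$ bits. A write is $\mathsf 0$, the name of a cell, and a bit or an atom. A read is $\mathsf 1$ followed by the $2m$ bits of a row number.
\item $\BitGather_m$ is the restriction of $\Gather_m$ to histories without atoms.
\item In $\Array_m$, $M=N$, $k=1$, and row $p$ consists of cell $p$. The setup is the word $m$. Writes and reads have the forms $\mathsf 0\,p\,b$ and $\mathsf 1\,p$, where $p<N$ is a word and $b$ is a bit.
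\end{itemize}
\end{definition}
We identify a row with the request that reads it.

Programs map an input stream to an output stream. We reserve variables $\inp_j$ and $\el_j$, distinct from the $\mathtt x_i$. The symbol $b$ at position $j\geq0$ of the input is supplied by adding the \emph{input bindings}
\[
[\inp_j/\cons(\el_j,\inp_{j+1})],\qquad[\el_j/b].
\]
An environment \emph{displays} $b_1\cdots b_r$ from $z_0$ to $z_r$ if it contains bindings $[z_{i-1}/\cons(y_i,z_i)]$ and $[y_i/b_i]$ for $1\leq i\leq r$.

\begin{definition}[Solvers]
A \emph{program} is a term $P$ containing no atom and no array value, with no free variable other than $\inp_0$. A \emph{solver} for a problem consists of a program $P$ and, for every history $h$, an environment $E(h)$ and an \emph{output variable} $o(h)$. For the empty history, these are $\{[\mathtt x_0/P]\}$ and $\mathtt x_0$. For each history $hq$, the solver also specifies a finite reduction, said to \emph{serve} $q$. It starts from $E(h)$ extended with the input bindings of $q$, and it ends in $E(hq)$, which must display the answer to $q$ from $o(h)$ to $o(hq)$.
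\end{definition}
Any program which, under call-by-need, produces each answer without inspecting later requests gives a solver. The definition is more generous, because steps may be speculative and their choice need not be computable. An immediate induction shows that $o(h)$, and every variable free in a right-hand side of $E(h)$, is either bound in $E(h)$ or equal to the \emph{pending} variable $\inp_{|h|}$.

The \emph{run} on $h$ consists of the reductions serving its requests. We write $\cost(h)$ for its total cost, and $\work(h)$ for the sum, over its steps, of the numbers of bindings used and produced. The \emph{record} $\Gamma(h)$ is the set of all the bindings that occur at some point of the run, including those that are later rewritten. Records grow with the history.

From now on we fix a constant $\kappa\geq2$, and consider solvers with $|P|\leq\kappa$ and $m\leq w\leq\kappa m$. The program and its primitives may otherwise depend on $m$. Implicit constants, and the meaning of ``large $m$'', may depend on $\kappa$.

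\subsection{The Subterm Property and the Size of Records}
A \emph{renaming} of a term is the result of substituting variables, not necessarily distinct, for its free variables. The property of~\cite{ADL12} takes the following form.

\begin{proposition}[Subterm Property]\label{p:subterm}
If $[x/t]\in\Gamma(h)$, then $t$ is a renaming of a subterm of $P$, a variable, a symbol, a term $\cons(y,z)$ or $f\,y$, or an array of consecutive variables. The last case does not occur if $P$ is array-free. Moreover, each variable has at most three bindings in $\Gamma(h)$.
\end{proposition}
\begin{proof}
By induction on the run. The initial binding and the input bindings have the stated forms. By the induction hypothesis, a right-hand side which is an abstraction, a case analysis or an explicit substitution is a renaming of a subterm of $P$. Rules $(\beta)$, $(\mathtt{case})$ and $(\mathtt{let})$ produce variables and renamings of its immediate subterms. Rule $(\mathtt{ls})$ copies an existing right-hand side. The other rules visibly produce the stated forms, and only $(\mathtt{tab})$ and $(\varphi)$ create arrays.

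For the last claim, every rule rebinds $x$ to a variable or to a value. A variable can only be replaced by a value, and a value is never replaced.
\end{proof}

\begin{corollary}[Small Bindings]\label{c:small}
For every solver:
\begin{enumerate}
\item If $P$ is array-free, each right-hand side in $\Gamma(h)$ has at most $\kappa$ free variables.
\item There are a set $V$ of variables and a set $U$ of bindings, both of size $2^{O(m)}$, such that $o(h)\in V$ and $\Gamma(h)\subseteq U$ whenever $h$ contains no atom and $|\Gamma(h)|\leq N^4$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first point is immediate. For the second, let $V=\{\mathtt x_j,\inp_j,\el_j\mid j\leq N^4\}$. Names are introduced in order, and all but the pending one are bound in $\Gamma(h)$, so they all belong to $V$. By Proposition~\ref{p:subterm}, a right-hand side is determined by one of $\kappa+O(1)$ shapes, together with a word or with at most $\kappa$ variables. In particular, a non-empty array is determined by its first and last entries.
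\end{proof}

It remains to bound the steps that we do not charge for. The corresponding bound in~\cite{ADL12} is quadratic. It is linear here because only values are copied, as in~\cite{SGM02,ASC14}.

\begin{lemma}[Linear Relation]\label{l:linear}
$\work(h)=O(1+\cost(h))$, and $|\Gamma(h)|\leq1+2|h|+\work(h)$.
\end{lemma}
\begin{proof}
The second claim holds by definition. For the first, give weight $0$ to values and $1$ to variables. A case analysis weighs $2$ plus the weights of its branches. A term $t[\vec y/\vec u]$ weighs $2$ plus the weights of $t$ and of the $u_i$. All other terms weigh $2$. Weights are invariant under renaming, and subterms of $P$ weigh at most $2\kappa$.

The total weight of the environment is initially at most $2\kappa$, and input bindings do not change it. A $\beta$-step increases it by at most $2\kappa-1$, by Proposition~\ref{p:subterm}. A $\mathtt{tab}$-step of cost $r$ changes it by $2r-2$. Every other step decreases it by at least $1$. So a step of cost $c$ changes the weight by at most $2\kappa c-1$. Since weights are non-negative, the run has at most $2\kappa(1+\cost(h))$ steps. Finally, a step of cost $c$ contributes at most $\kappa+5+2c$ to the work.
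\end{proof}

\section{On the Relation Between Answers and Records}\label{s:certificates}
We now show that a cheap answer depends on a small part of the record. There are three steps:
\begin{enumerate}
\item All the bindings of a record, read as equations, hold simultaneously (Section~\ref{ss:equations}).
\item The answer to a read follows from a connected set of earlier bindings, whose size is bounded by the work done (Section~\ref{ss:certificates}).
\item Without arrays, this set splits into pieces taken from a small family (Section~\ref{ss:blocks}).
\end{enumerate}

\subsection{Bindings as Equations}\label{ss:equations}
In~\cite{ADL12}, the meaning of a term with explicit substitutions is its unfolding. Our substitutions are recursive, so we use a denotational model instead. By the standard solution of recursive domain equations~\cite{AJ94}, there is a pointed complete partial order
\[
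D\cong\Big([D\to D]+\sum_{\mathsf c}D^{\mathrm{arity}(\mathsf c)}+\sum_{r\geq0}D^r+\mathit{Const}\Big)_\bot,
\]
where sums are disjoint unions, $[D\to D]$ is the space of continuous functions, and the set $\mathit{Const}$ of constants is ordered discretely.

For a valuation $\eta$ of all variables in $D$, the denotation $\sem t\eta$ is the usual non-strict one. Values denote elements of the four summands. The term $t[\vec y/\vec u]$ denotes $t$ at the least solution of $\vec y=\vec u$. Application applies a function, and $\mathsf{case}$ selects a branch if its argument is not $\bot$. The term $\tab(y,f)$ denotes the array of the applications of $\eta(f)$ to $0,\ldots,r-1$, if $\eta(y)$ is the word $r$. The constructs $\get$, $\delta$ and $\varphi$ denote the corresponding operations. Each of these operations returns $\bot$ when its arguments are not of the required form, and each is continuous.

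A valuation \emph{satisfies} $[x/t]$ if $\eta(x)=\sem t\eta$. If it satisfies a display of $b_1\cdots b_r$ from $z_0$, then $\eta(z_0)$ is a stream beginning with $b_1\cdots b_r$. Distinct symbols have distinct denotations, so $\eta(z_0)$ and $r$ determine this sequence.

\begin{lemma}[Soundness]\label{l:sound}
A valuation satisfying the bindings used by a step can be changed, on the fresh variables of the step only, so as to satisfy the produced bindings too.
\end{lemma}
\begin{proof}
By cases on the rule. For $(\mathtt{ls})$, $(\delta)$ and $(\mathtt{get})$, the consulted bindings imply that the old and the new right-hand sides have the same denotation. For $(\beta)$ and $(\mathtt{case})$, they imply that the term bound to $x'$ denotes $\eta(x)$, because $\sem{t\{z/y\}}\eta=\sem t(\eta[z\mapsto\eta(y)])$. We give this value to $x'$. For $(\mathtt{let})$, give $\vec y$ the least solution of $\vec y=\vec u$, and give $x'$ the value $\eta(x)$. For $(\mathtt{tab})$ and $(\varphi)$, $\eta(x)$ is an array of the right length. Give its entries to the $z_i$ and, for $(\mathtt{tab})$, give the word $i$ to $y_i$.
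\end{proof}

\begin{corollary}\label{c:sat}
Every record is satisfied by some valuation.
\end{corollary}
\begin{proof}
Satisfy the input bindings of the whole history, from the last to the first, and set $\eta(\mathtt x_0)=\sem P\eta$. Then apply Lemma~\ref{l:sound} to each step in turn. Fresh variables occur neither in earlier bindings nor in input bindings, so these remain satisfied.
\end{proof}
This is the property that an assignment would destroy.

\subsection{Certificates}\label{ss:certificates}
A binding $[x/t]$ \emph{points to} a binding $[y/u]$ if $y$ is free in $t$. A set of bindings is \emph{rooted} if it is empty, or if all its elements are reachable from one of them along pointers within the set.

\begin{definition}[Certificates]
Let $h$ be a non-empty history and $q$ a read. A variable is \emph{old} if it is bound in $E(h)$. An old variable is \emph{touched} if one of its bindings is used while serving $q$, or belongs to the display of the answer. The \emph{reached} variables form the least set such that:
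\begin{itemize}
\item $o(h)$ is reached if it is touched;
\item if $x$ is reached, $[x/t]\in E(h)$, and $y$ is touched and free in $t$, then $y$ is reached.
\end{itemize}
The \emph{certificate} $K(h,q)$ is the set of the bindings in $E(h)$ of the reached variables.
\end{definition}

\begin{proposition}[Certification]\label{p:cert}
Let $K=K(h,q)$.
\begin{enumerate}
\item $K$ is a rooted subset of $\Gamma(h)$, and $|K|\leq\work(hq)-\work(h)+2k$.
\item Every atom in the answer to $q$ is the right-hand side of a binding in $K$.
\item If $h'$ is a history with $|h'|=|h|$, $o(h')=o(h)$ and $K\subseteq\Gamma(h')$, then $q$ has the same answer after $h'$ as after $h$.
\end{enumerate}
\end{proposition}
\begin{proof}
Point 1 follows from the definition, since the display has at most $2k$ bindings.

Let $I$ be the set of the input bindings of $q$, and consider the reduction serving $q$ after $h$. Call a variable \emph{live} if it is reached, or is bound in $I$, or is created by a step that rewrites the binding of a live variable. Such a step is also called live. Call a variable \emph{idle} if it is old and untouched, or if it is the pending variable $\inp_{|hq|}$. We claim that, throughout the reduction:
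\begin{quote}
$(*)$ every variable free in the current right-hand side of a live variable is live or idle.
\end{quote}
At the start, this is clear for $I$. A variable free in a right-hand side of $K$ is either $\inp_{|h|}$, which is bound in $I$, or old. If it is old, it is either touched, hence reached, or idle.

A step which is not live changes no binding of a live variable. In a live step, list the used bindings as in Figure~\ref{f:rules}. Each one after the first binds a variable which is free in an earlier right-hand side. That variable is not idle, because its binding is being used. By $(*)$ and induction along the list, \emph{a live step only uses bindings of live variables}. The free variables of the produced right-hand sides are fresh, hence live, or free in the used right-hand sides. So $(*)$ is preserved.

Next, the display only contains bindings of live variables. Indeed, $o(h)$ is either $\inp_{|h|}$, or old and touched, so it is live. No variable bound in the display is idle, so $(*)$ propagates liveness along the display.

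Point 2. An atom occurs in a produced binding only if it occurs in a used one. Hence every atom in a binding of a live variable occurs in $K\cup I$. A read contains no atom, so the atoms of the answer occur in $K$. By Proposition~\ref{p:subterm}, they occur as whole right-hand sides.

Point 3. Let $o=o(h)=o(h')$, and let $\eta$ satisfy $\Gamma(h'q)$, by Corollary~\ref{c:sat}. Then $\eta(o)$ begins with the answer to $q$ after $h'$. Since $|h'|=|h|$, the input bindings of $q$ after $h'$ are again $I$, so $\eta$ satisfies $K\cup I$. Now apply Lemma~\ref{l:sound} to the live steps serving $q$ after $h$, in order. Their fresh variables differ from $o$ and do not occur in the earlier bindings of that run. So we maintain a valuation which satisfies the current bindings of all live variables and agrees with $\eta$ on $o$. At the end it satisfies the display. Thus $\eta(o)$ also begins with the answer to $q$ after $h$. Both answers have length $k$, so they are equal.
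\end{proof}

Summing Point 1 along a history and applying Lemma~\ref{l:linear}, we obtain:
\begin{corollary}\label{c:sum}
If a history $h$ has $R$ reads, with certificates $K_1,\ldots,K_R$, then $\sum_r|K_r|\leq2kR+O(1+\cost(h))$.
\end{corollary}

\subsection{Blocks}\label{ss:blocks}
For an integer $\ell\geq1$, an \emph{$\ell$-block} is a non-empty rooted set of at most $\ell$ bindings. The $\ell$-blocks \emph{of} a record are those contained in it. Let $\|K\|_\ell$ be the least number of $\ell$-blocks whose union is $K$. Singletons are $\ell$-blocks for every $\ell$, and $\|K\|_1=|K|$. Put $\Delta=3\kappa$.

\begin{lemma}[Blocks]\label{l:blocks}
If $P$ is array-free, then:
\begin{enumerate}
\item A record $\Gamma$ has at most $|\Gamma|\,2^{\Delta\ell}$ $\ell$-blocks.
\item Every certificate $K$ satisfies $\|K\|_\ell\leq1+\Delta|K|/\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Proposition~\ref{p:subterm} and Corollary~\ref{c:small}, a binding of $\Gamma$ points to at most $\Delta$ bindings of $\Gamma$. Order these in some fixed way.

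1. Traverse a spanning tree of the block in preorder. At each node, write $\Delta$ bits telling which of its successors are its children. Pad the result to length $\Delta\ell$. This string and the root determine the block.

2. If $K$ is non-empty, take a spanning tree directed away from the root. As long as the tree has at least $\ell/\Delta$ nodes, choose a lowest node having at least $\ell/\Delta$ descendants, itself included, and remove these descendants. Each child of the chosen node has fewer than $\ell/\Delta$ descendants, hence at most $(\ell-1)/\Delta$. So the removed set is an $\ell$-block. At most $\Delta|K|/\ell$ sets are removed, and the remainder is empty or is one more block.
\end{proof}

\section{Gathering Atoms}\label{s:atoms}
We first choose the table. We ask for two properties, one for this section and one for the next.

\begin{definition}
A table is \emph{scattered} if, for every set $Z$ of at most $N^{3/2}$ two-element sets of cells, some row has $k$ distinct entries and contains no member of $Z$. It is \emph{spread} if any $N/2$ of its rows together contain at least $N/2$ cells.
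\end{definition}

\begin{lemma}\label{l:table}
For large $m$, there is a scattered and spread table with $M=N^2$ and $k=3m$.
\end{lemma}
\begin{proof}
Choose all entries uniformly and independently. For a fixed $Z$, a row repeats a cell or contains a member of $Z$ with probability at most $k^2(N+2N^{3/2})/N^2\leq1/2$. So this happens to all rows with probability at most $2^{-N^2}$. There are at most $2^{2mN^{3/2}}$ sets $Z$, and the table is scattered with probability tending to $1$.

If the table is not spread, some $N/2$ rows lie within some set of fewer than $N/2$ cells. The probability of this event is at most
\[
2^N\cdot(N^2)^{N/2}\cdot2^{-kN/2}=2^{N(1-m/2)},
\]
which tends to $0$.
\end{proof}

\begin{theorem}[Separation, Part I]\label{t:atoms}
For large $m$, every solver for $\Gather_m$ with an array-free program performs $\Omega(n\log n)$ $\beta$-steps on some history of length $n=\Theta(m^2N^2)$.
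\end{theorem}
\begin{proof}
The history $h$ sets up a scattered table, and then goes through $mN$ \emph{phases}. A phase writes a new atom into each of the $N$ cells, all atoms being distinct, and then makes $N$ reads. Each read is chosen greedily: after the prefix $h_0$, we read a row $q$ maximizing $|K(h_0,q)|$. The length of $h$ is $n=\Theta(m^2N^2)$, so $\log n=\Theta(m)$.

We may assume that $\cost(h)\leq m^3N^2$, since otherwise we are done. Then $|\Gamma(h)|=O(m^3N^2)$ by Lemma~\ref{l:linear}. Let $\ell=\lfloor m/(4\Delta)\rfloor$. Call two distinct atoms \emph{close} if both are right-hand sides in one $\ell$-block of $\Gamma(h)$. By Lemma~\ref{l:blocks}.1, the number of close pairs is at most
\[
\ell^2\,|\Gamma(h)|\,N^{1/4}=O(m^5N^{9/4}).
\]
Different phases use different atoms. Hence only $O(m^5N^{3/4})$ phases have more than $N^{3/2}$ close pairs among their own atoms, and at least $mN/2$ phases do not.

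Consider one of the latter. Since the table is scattered, some row $q$ holds $k$ distinct atoms of this phase, no two of which are close. Let $h_0$ be the prefix of $h$ preceding any read of the phase. By Proposition~\ref{p:cert}, the set $K=K(h_0,q)$ is contained in $\Gamma(h_0)\subseteq\Gamma(h)$, and it contains a binding for each of the $k$ atoms. No $\ell$-block of $\Gamma(h)$ contains two of these bindings. By Lemma~\ref{l:blocks}.2,
\[
k\leq\|K\|_\ell\leq1+\Delta|K|/\ell,
\]
and so $|K|\geq(k-1)\ell/\Delta=\Omega(m^2)$. The row actually read after $h_0$ has a certificate at least as large.

This applies to at least $mN^2/2$ of the $mN^2$ reads of $h$. Their certificates have total size $\Omega(m^3N^2)$, while $2k\cdot mN^2=O(m^2N^2)$. Corollary~\ref{c:sum} gives $\cost(h)=\Omega(m^3N^2)$.
\end{proof}

The proof uses atoms to locate the data, and it uses the absence of arrays to bound the number of blocks. The next section does without both.

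\section{Gathering Bits, with and without Arrays}\label{s:bits}
Consider a solver either for $\BitGather_m$, with a fixed spread table, or for $\Array_m$, whose table is obviously spread. In both cases $N\leq M\leq N^2$. A \emph{round} is a write followed by a read, and an \emph{$R$-round history} is the setup followed by $R$ rounds.

Fix an integer constant $\alpha\geq1$, on which implicit constants may now depend, and integers $R$ and $\ell$ with $N\leq R\leq N^3$ and $1\leq\ell\leq m$. Until Proposition~\ref{p:chrono} included, we assume that $m$ is large and that:
\begin{quote}
(H) the record of every $R$-round history has at most $Rm^\alpha$ $\ell$-blocks.
\end{quote}
In particular, these records and those of their prefixes have at most $N^4$ bindings, so Corollary~\ref{c:small}.2 applies. We say ``block'' for ``$\ell$-block''. For every certificate $K$ we fix a \emph{cover}, that is, a family of $\|K\|_\ell$ blocks with union $K$.

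The hard history is random. Choose cells $p_1,\ldots,p_R$ uniformly and independently. Round $r$ first flips the content of $p_r$; let $h_r^-$ be the history ending with this write. It then reads the first row $q$ maximizing $\|K(h_r^-,q)\|_\ell$; let $h_r$ be the history ending with this read. Let $h_0$ be the setup. Both $h_r^-$ and $h_r$ are functions of $p_1,\ldots,p_r$, and their lengths depend only on $r$. Put
\[
g=m^{\alpha+5},\qquad J=\Big\lfloor\frac{m}{4\log g}\Big\rfloor,\qquad\theta=\Big\lfloor\frac{\log(M/N)}{\log g}\Big\rfloor,
\]
so that $g^J\leq N^{1/4}$, $g^\theta\leq M/N$ and $\theta+1\leq m$.

\begin{definition}[Epochs]
For $1\leq s\leq r$, let $B(r,s)$ be the set of the blocks of $\Gamma(h_r^-)$ that are not blocks of $\Gamma(h_{r-s})$. For $g^J\leq r\leq R$ and $1\leq j\leq J$, the \emph{epoch} $(r,j)$ is the set $B(r,g^j)\setminus B(r,g^{j-1})$. The pair $(r,j)$ is:
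\begin{itemize}
\item \emph{busy} if $|B(r,s)|>s\,m^{\alpha+1}$ for $s=g^j$ or for $s=g^{j-1}$;
\item \emph{cheap} if, for at least $M/2$ rows $q$, the cover of $K(h_r^-,q)$ has at most $\theta$ blocks in the epoch $(r,j)$.
\end{itemize}
\end{definition}
The sets $B(r,s)$ increase with $s$, so the $J$ epochs of a round are disjoint. Our aim is to show that few pairs are cheap. Busy pairs are disposed of by amortization:

\begin{lemma}\label{l:busy}
For every choice of $p_1,\ldots,p_R$, at most $2RJ/m$ pairs are busy.
\end{lemma}
\begin{proof}
If a block first appears in $\Gamma(h_i)$, it can belong to $B(r,s)$ only for $i\leq r<i+s$. By (H), $\sum_r|B(r,s)|\leq sRm^\alpha$. So, for each $s$, at most $R/m$ rounds have $|B(r,s)|>s\,m^{\alpha+1}$. Each $j$ involves two values of $s$.
\end{proof}

The next lemma is the heart of the argument. In a cheap pair which is not busy, a few equations would reveal too much about the recent writes.

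\begin{lemma}[Sampling]\label{l:sampling}
Each pair $(r,j)$ is cheap and not busy with probability at most $1/4$.
\end{lemma}
\begin{proof}
Let $s=g^j$. Fix $p_1,\ldots,p_{r-s}$, and hence $\Gamma_0=\Gamma(h_{r-s})$. The sequence $W=(p_{r-s+1},\ldots,p_r)$ is uniform among $N^s$ possibilities, and we write $h(W)$ for the resulting history $h_r^-$. Whether $(r,j)$ is cheap or busy is determined by $W$.

Take $U$ and $V$ from Corollary~\ref{c:small}. A \emph{sample} is a pair $(o,F)$ with $o\in V$, $F\subseteq U$ and $|F|\leq s/m^2$. We say that $W$ \emph{matches} $(o,F)$ if:
\begin{itemize}
\item $o(h(W))=o$ and $F\subseteq\Gamma(h(W))$;
\item at least $N/2$ rows $q$ satisfy $K(h(W),q)\subseteq\Gamma_0\cup F$.
\end{itemize}
We prove three facts.

\emph{1. If $(r,j)$ is cheap and not busy, then $W$ matches a sample.} Split the epoch into $g$ groups, possibly empty, of at most $(s/g)m^{\alpha+1}$ blocks each. For each row witnessing cheapness, the blocks of its cover that belong to the epoch are contained in the union of some $\theta$-tuple of groups. There are $g^\theta\leq M/N$ tuples (just the empty one if $\theta=0$), so one tuple works for at least $N/2$ rows. Let $F$ be the union of the blocks in these $\theta$ groups and of the blocks in $B(r,s/g)$. Then $F\subseteq\Gamma(h(W))\subseteq U$, and
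\[
|F|\leq\ell\,(\theta+1)\,\frac sg\,m^{\alpha+1}\leq\frac{s}{m^2}.
\]
Every block of $\Gamma(h(W))$ is contained in $\Gamma_0$, or belongs to the epoch, or belongs to $B(r,s/g)$. So the certificates of the selected rows are contained in $\Gamma_0\cup F$, and $W$ matches $(o(h(W)),F)$.

\emph{2. There are at most $2^{s/10}$ samples.} Their number is at most $|V|\,(|U|+1)^{s/m^2}=2^{O(m+s/m)}$, and $s\geq g\geq m^6$.

\emph{3. At most $(3N/4)^s$ sequences without repetitions match a given sample.} Suppose that $W^*$ matches $(o,F)$. Let $Y$ be the set of the cells occurring in the rows $q$ with $K(h(W^*),q)\subseteq\Gamma_0\cup F$. The table is spread, so $|Y|\geq N/2$.

Let $W$ match the same sample. The histories $h(W)$ and $h(W^*)$ have the same length and the same output variable, and $\Gamma_0\cup F\subseteq\Gamma(h(W))$. By Proposition~\ref{p:cert}.3, all these rows have the same answers after the two histories. Hence each cell of $Y$ has the same content after both.

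If $W$ has no repetition, each of its entries is flipped exactly once after $h_{r-s}$. If such an entry lies in $Y$, its content has also changed under $W^*$, so it occurs in $W^*$. Thus every entry of $W$ lies outside $Y$ or occurs in $W^*$. This leaves at most $N/2+s\leq3N/4$ choices for each entry.

Finally, $W$ has a repetition with probability at most $s^2/N\leq N^{-1/2}$. The probability in the statement is therefore at most $N^{-1/2}+2^{s/10}(3/4)^s$, which is below $1/4$ for large $m$.
\end{proof}

\begin{proposition}\label{p:chrono}
Under (H), some $R$-round history has certificates $K_1,\ldots,K_R$ with
\[
\sum_{r=1}^R\|K_r\|_\ell=\Omega\Big(R\cdot\frac{m}{\log m}\cdot\Big(1+\frac{\log(M/N)}{\log m}\Big)\Big).
\]
\end{proposition}
\begin{proof}
By Lemma~\ref{l:sampling} and linearity of expectation, for some choice of $p_1,\ldots,p_R$ at most $RJ/4$ pairs are cheap and not busy. By Lemma~\ref{l:busy}, the number of pairs which are not cheap is then at least
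\[
(R-N^{1/4})J-RJ/4-2RJ/m\geq RJ/2.
\]
Suppose that round $r$ has $d_r$ such pairs. For each of them, more than half of the rows have at least $\theta+1$ blocks of their cover in the corresponding epoch. These epochs are disjoint, so the average of $\|K(h_r^-,q)\|_\ell$ over all rows $q$ is at least $d_r(\theta+1)/2$. The row actually read attains the maximum. Hence $\sum_r\|K_r\|_\ell\geq RJ(\theta+1)/4$, which is the stated bound.
\end{proof}

We can now discharge (H). A solver that violates it is slow anyway.

\begin{theorem}[Separation, Part II]\label{t:bits}
For large $m$, every solver for $\BitGather_m$ has cost $\Omega(n\log n/(\log\log n)^2)$ on some history of length $n=\Theta(m^2N^2)$. If its program is array-free, it performs $\Omega(n\log n/\log\log n)$ $\beta$-steps on some such history.
\end{theorem}
\begin{proof}
Take a spread table, by Lemma~\ref{l:table}, and let $R=mN^2$. The $R$-round histories have length $n=\Theta(Rm)$, and $\log n=\Theta(m)$. If one of them costs more than $Rm^2$, we are done. Otherwise all their records have size $O(Rm^2)$, by Lemma~\ref{l:linear}.

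Then (H) holds with $\ell=1$ and $\alpha=3$. Since $M/N=2^m$, Proposition~\ref{p:chrono} gives a history with $\sum_r|K_r|=\Omega(Rm^2/\log^2m)$. As $2kR=O(Rm)$, Corollary~\ref{c:sum} yields the first bound.

If the program is array-free, let $\ell=\lceil\log m\rceil$. By Lemma~\ref{l:blocks}.1 the records have $O(Rm^2(2m)^\Delta)$ blocks, so (H) holds with $\alpha=\Delta+3$. Proposition~\ref{p:chrono} and Lemma~\ref{l:blocks}.2 give a history with
\[
R+\frac{\Delta}{\ell}\sum_r|K_r|\geq\sum_r\|K_r\|_\ell=\Omega(Rm^2/\log^2m).
\]
Hence $\sum_r|K_r|=\Omega(Rm^2/\log m)$, and Corollary~\ref{c:sum} yields the second bound.
\end{proof}

\begin{theorem}[Separation, Part III]\label{t:array}
For large $m$, every solver for $\Array_m$ has cost $\Omega(N\log N/\log\log N)$ on some history with $N$ writes and $N$ reads.
\end{theorem}
\begin{proof}
Let $R=N$. If some $R$-round history costs more than $Nm$, we are done. Otherwise (H) holds with $\ell=1$ and $\alpha=2$, by Lemma~\ref{l:linear}. Proposition~\ref{p:chrono}, with $M=N$, gives a history with $\sum_r|K_r|=\Omega(Nm/\log m)$. We conclude by Corollary~\ref{c:sum}, with $k=1$.
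\end{proof}

\section{Programming the Gathering Problem}\label{s:upper}
For the lower bounds to be separations, the problems must be easy with mutation. This is clear for $\Array_m$: a word RAM needs $O(N)$ steps for the setup and $O(1)$ for each later request. For gathering, neither arithmetic nor random access is needed. Impure Lisp~\cite{Pip97} is enough, that is, a finite control with finitely many registers, which can create pairs, select their components and overwrite them.

\begin{proposition}\label{p:upper}
A single impure Lisp program solves $\Gather_m$ for all $m$, spending on each request a time proportional to its length. A single array-free program, using no words, solves it with $O(n\log n)$ $\beta$-steps on histories of length $n$.
\end{proposition}
\begin{proof}
Both programs store $\mathsf 1^m$ as a list, which they use as a counter.

The impure program builds a complete binary tree of depth $m$, whose leaves are the cells. While reading the table, it builds a complete binary tree of depth $2m$, whose leaves are the rows. A row is a list of $k$ pointers to cells, each found in $O(m)$ steps while the $m$ bits of its name are read. So the setup takes linear time. A write descends the first tree and overwrites a leaf. A read descends the second tree and outputs the contents of the $k=3m$ cells in the list. Both take $O(m)$ steps.

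The pure program builds the same two trees, but its rows contain the names of the cells. It then runs a recursive function of the two trees and of the remaining input. A write copies a path of the first tree, in $O(m)$ steps. A read performs $k$ descents in that tree and places the results in front of the rest of the output, in $O(m^2)$ steps. Evaluating each request on arrival thus costs $O(nm)$ in total, and call-by-need can only postpone or omit some of these steps. Since the setup is longer than $2^m$, we have $m\leq\log n$.
\end{proof}

Together with Theorem~\ref{t:atoms}, this gives the answer we were looking for:

\begin{corollary}[The Price of Purity]
Gathering takes linear time in impure Lisp, while its complexity for pure array-free programs under call-by-need is $\Theta(n\log n)$.
\end{corollary}

Moreover, by Theorem~\ref{t:bits}, no translation of on-line impure Lisp programs into pure lazy ones has constant amortized overhead. This remains true if the source programs only read and write bits, and the target language has machine words and immutable arrays.

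\section{Conclusions}
Laziness does not replace mutation. On on-line symbolic problems, the worst-case slowdown of call-by-need with respect to impure Lisp is logarithmic, exactly as for eager evaluation. A slowdown that is logarithmic up to $\log\log$ factors survives the removal of atoms and the addition of random access. Linear explicit substitutions expose the reason: a pure computation only accumulates small equations, and cannot retract any of them.

We do not know whether the $\log\log$ factors in Theorems~\ref{t:bits} and~\ref{t:array} are necessary. Our arguments also depend on the problems being on-line, since the adversary chooses each read after seeing the record. They do not decide whether purity has a price when the whole input is available in advance.

\end{document}
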